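# The Simple Relationships Between Model Spaces: A Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prakash found a many-to-one substitution of variables that carries an orthogonal basis of the model space of $SU(3)$ onto a basis of the model space of $SU(2)\times SU(2)$. We classify substitutions of this kind for all compact simply connected simple groups of rank at least two, allowing any orthogonal basis in each multiplet. They exist for $SU(n)$ and $Spin(n)$ and for no other group. The target is again a model space precisely in the series $SU(2r+1)\to SU(2r)\times SU(2)^r$. Only for $r=1$ can every basis state land in a single multiplet.

## 1. Introduction

A model space of a compact group contains each irreducible representation, or multiplet, exactly once. The standard model is also an algebra of polynomials, so one can try to relate two models by substituting variables. Prakash [1] did this for $SU(3)$. Setting one variable equal to $1$ turns its Gelfand–Tsetlin basis into the coupled basis of $SU(2)\times SU(2)$. He suggested that the bases of other groups might be related just as easily once their generating functions were known.

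The ingredients for further examples are classical. They are the Gelfand–Tsetlin bases of the unitary and orthogonal groups [2], and the construction of the unitary ones by vector coherent states due to Hecht, Le Blanc and Rowe [3]. Both rest on a subgroup to which all multiplets restrict without multiplicity, and Krämer [4] classified such subgroups. Multiplicity-free restriction also yields commuting Toeplitz operators on flag manifolds [5]. All these results start from a subgroup. They leave open whether a basis of some other origin could do the same job, for instance for a symplectic or exceptional group.

The purpose of this paper is to settle that question. We assume no subgroup, no equivariance and no particular basis. We show that orthogonality alone forces a differential identity on the states being identified, and we solve this identity for every root system. The idea of extracting geometry from commuting operators in a semiclassical limit was used on the unit disk by Grudsky, Quiroga-Barranco and Vasilevski [6].

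Section 2 collects facts about model spaces. Section 3 defines correspondences and constructs them for $SU(n)$ and $Spin(n)$. Section 4 contains the two classification theorems and their proofs. Section 5 discusses consequences, and an appendix gives examples.

## 2. Review of some relevant results on model spaces

### 2.1 A realization of the model space

Let $K$ be a compact simply connected group with maximal torus $T$ and complexification $G$. Let $N$ and $N^-$ be the maximal unipotent subgroups belonging to the positive and negative roots. Write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights and $\rho$ for their sum. Let $V_\lambda$ be the irreducible module with highest weight $\lambda$ and unit highest vector $v_\lambda$. The model space is the algebra

$$R=R(K)=\mathbb C[G]^N=\bigoplus_\lambda R_\lambda,\qquad R_\lambda=\{s(g)=\langle gv_\lambda,\xi\rangle:\ \xi\in V_\lambda\},$$

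with $\|s\|=\|\xi\|$. The group $K$ acts by left translation. A *state* of weight $\lambda$ is a nonzero element of the multiplet $R_\lambda$.

We use the following standard facts [7]. The algebra $R$ has unique factorization and only constant units. The prime factors of a state are states, and prime states are the equations of the irreducible hypersurfaces in the flag variety $K/T$. The multiplets $R_{\omega_i}$ generate $R$, and the ideal of relations is generated by quadrics.

### 2.2 The scalar product

For each positive root choose root vectors $e_\alpha$ and $f_\alpha=e_\alpha^\dagger$ with $(e_\alpha,f_\alpha)=1$. Subscripts denote right derivatives along the $f_\alpha$, so that

$$s_\alpha(g)=\langle gf_\alpha v_\lambda,\xi\rangle,\qquad s_{\alpha\beta}(g)=\langle gf_\alpha f_\beta v_\lambda,\xi\rangle .$$

The quadratic Casimir operator shows that $\sum_\alpha f_\alpha e_\alpha$ acts on the weight $\lambda-\gamma$ of $V_\lambda$ by the number

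$$p(\gamma)=(\lambda+\rho,\gamma)-\tfrac12(\gamma,\gamma),$$

which is positive for $\gamma\ne0$. Inserting this relation repeatedly gives

$$\langle s,s'\rangle=\sum_{l\ge0}\ \sum_{\beta_1,\dots,\beta_l>0}\frac{s_{\beta_1\dots\beta_l}(e)\,\overline{s'_{\beta_1\dots\beta_l}(e)}}{p(\beta_1+\dots+\beta_l)\,p(\beta_2+\dots+\beta_l)\cdots p(\beta_l)},\tag{2.1}$$

where terms with zero numerator are omitted. This is the known Casimir recursion for the inverse Shapovalov form [8].

A state of given weight is determined by its restriction to $N^-$, which is a polynomial. The state $\delta_\lambda(g)=\langle gv_\lambda,v_\lambda\rangle$ restricts to $1$ and satisfies $\langle s,\delta_\lambda\rangle=s(e)$.

We need two estimates for weights $m\lambda+\text{const}$, with $\lambda$ regular dominant and $m\to\infty$.

**(i) Order of vanishing.** Suppose a state restricts to a polynomial that is independent of $m$ and vanishes to order $L$ at $e$. Then its norm is $O(m^{-L/2})$. Indeed, (2.1) has a fixed finite set of terms, each with at least $L$ factors of order $m$ in the denominator.

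**(ii) Division.** For a fixed state $b$ there is a constant $C$ such that

$$m^{-C}\|t\|\le\|bt\|\le m^{C}\|t\|\tag{2.2}$$

for all large $m$ and all states $t$ of the weight considered.

Our norms differ from those of $L^2(K)$ by square roots of dimensions, which grow polynomially. This gives the upper bound. Along a unit speed one-parameter subgroup, $t$ is an exponential sum with frequencies $O(m)$. By Bernstein's inequality, $|t|\ge\frac12\max|t|$ on some ball of radius $c/m$. The left translates of $b$ have equal norms and lie in a finite dimensional space, on which some finite jet at $e$ is injective. Hence the integral of $|b|^2$ over any such ball exceeds a fixed power of $1/m$. This gives the lower bound.

### 2.3 The model cone

The variety $X_K=\operatorname{Spec}R(K)$ is a cone in $\bigoplus_iV_{\omega_i}$, and so is contractible.

**(i) Points of largest tangent space.** These form the common kernel $D_K$ of the defining quadrics. Translation by $D_K$ preserves $X_K$, so the tangent cone at each such point is $X_K$ itself.

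By invariance under $K\times T$, the space $D_K$ is a sum of some of the $V_{\omega_i}$. If the node $i$ has a neighbour $j$, then $V_{\omega_i}\otimes V_{\omega_j}$ is reducible, and the resulting bilinear relation excludes $V_{\omega_i}$. Thus $D_K$ is the sum of the doublets of the $SU(2)$ factors of $K$.

**(ii) The Hilbert series.** Let $|\lambda|$ be the sum of the Dynkin labels and $P_K(q)=\sum_\lambda\dim V_\lambda\,q^{|\lambda|}$. As a rational function,

$$\deg P_K=-2\operatorname{rank}K .\tag{2.3}$$

To see this, let $d$ be Weyl's dimension polynomial. Reciprocity for polynomial sequences gives $P_K(1/q)=\pm\sum d(-\lambda)q^{|\lambda|}$, summed over $\lambda$ with all labels at least $1$. Now $d(-\lambda)=0$ if some label equals $1$, while $d(-2\rho)=\pm1$.

## 3. Substitutions for $SU(n)$ and $Spin(n)$

### 3.1 Correspondences

A *correspondence* is a surjective, non-injective homomorphism of algebras $\Phi:R\to\mathcal A$ with two properties:

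1. No state is sent to zero.
2. The multiplets $R_\lambda$ have orthogonal bases whose images, after proportional ones are identified, form a basis of $\mathcal A$.

The map of [1] has these properties (see the appendix).

Let $\Gamma$ be the multiplicative group of ratios $s'/s$ of states with $\Phi(s)=\Phi(s')$. By property 2 the differences $s-s'$ span $\ker\Phi$, so $\Gamma\neq\{1\}$. By property 1 the weight embeds $\Gamma$ in the weight lattice, so $\Gamma$ is finitely generated.

Let $I_\Gamma$ be the ideal spanned by all differences $s-s'$ of states with $s'/s\in\Gamma$. Then $\ker\Phi\subset I_\Gamma$, with equality if $\mathcal A$ has no zero divisors. Indeed, $s'/s=t'/t$ and $\Phi(t)=\Phi(t')$ imply $\Phi(t)\Phi(s-s')=0$.

### 3.2 Construction

For $SU(n)$ with $n\ge3$, put

$$z(g)=g_{11},\qquad w(g)=(g^{-1})_{n1}.$$

These states have weights $\omega_1$ and $\omega_{n-1}$. They are fixed by the subgroup $L=SU(n-1)$ and are eigenvectors of $U(n-1)$. For $Spin(n)$ with $n\ge5$, let $x$ be the state defined by a real unit vector $\xi$ of the vector representation. It is fixed by $L=Spin(n-1)$.

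Each multiplet restricts without multiplicity to $U(n-1)$, respectively $Spin(n-1)$ [2]. Fix an orthonormal basis in every irreducible $L$-module and transport it to every component. By Schur's lemma, multiplication by $z$ or $w$ then takes basis states to multiples of basis states. Up to scalars the basis is therefore

$$\{z^aw^bt:\ a,b\ge0,\ t\in\mathcal T\},$$

where $\mathcal T$ consists of the basis states prime to $zw$.

Let $\Gamma\ne\{1\}$ be any group of Laurent monomials $cz^aw^b$ that contains no constant other than $1$. Passing to $R/I_\Gamma$ merely identifies, up to scalars, those $z^aw^bt$ with the same $t$ whose exponents differ by an exponent of $\Gamma$. Distinct states so identified have distinct weights. Hence $R\to R/I_\Gamma$ is a correspondence with group $\Gamma$. The same argument applies to monomials $cx^a$.

### 3.3 The substitution $z\to1$

Gauss decomposition on the set $g_{11}\neq0$ gives

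$$R[z^{-1}]=\mathbb C[z^{\pm1}]\otimes R(SU(n-1))\otimes\mathbb C[Z_1,\dots,Z_{n-1}].$$

The quotient by $z-1$ is thus the explicit $L$-equivariant map

$$\Phi_0:R(SU(n))\to R(SU(n-1))\otimes\mathbb C[Z],\qquad \Phi_0(s)(g',Z)=s\begin{pmatrix}1&0\\ Z&g'\end{pmatrix}.\tag{3.1}$$

On each multiplet this is the vector coherent state realization of [3]. Let $\eta^{(j)}$ be the wedge product of the first $j$ columns of $g'$, with $\eta^{(0)}=1$. Then

$$\Phi_0(R_{\omega_j})=\text{span of the components of }\eta^{(j-1)}\text{ and }Z\wedge\eta^{(j-1)}.\tag{3.2}$$

A $U(n-1)$ component of $R_\lambda$ is mapped into the product of one multiplet with the polynomials of one degree in $Z$. This product is multiplicity free by Pieri's rule. The image basis is therefore orthogonal when $\mathbb C[Z]$ carries the Bargmann scalar product.

For $n=2r+1$, grouping the $Z_a$ in pairs identifies the target with $R(SU(2r)\times SU(2)^r)$.

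## 4. The correspondences between the model spaces

In this section $K$ is simple of rank at least two.

**Theorem 1.** *The model space $R(K)$ admits a correspondence if and only if $K$ is isomorphic to $SU(n)$ or $Spin(n)$. For any correspondence the isomorphism can be chosen so that $\Gamma$ consists of monomials $cz^aw^b$, respectively $cx^a$. If $\mathcal A$ has no zero divisors, then $\Phi$ is one of the quotient maps of Section 3.2.*

**Theorem 2.** *Let $H$ be a compact simply connected group. A correspondence $R(K)\to R(H)$ exists if and only if, for some $r\geq 1$,*

$$K\cong SU(2r+1),\qquad R(H)\cong R(SU(2r)\times SU(2)^r)\ \text{ as algebras}.$$

*It is then the map (3.1), up to isomorphisms of the two algebras. The image basis can consist of states of $H$ only when $r=1$.*

The existence statements were proved in Section 3. We now prove the converses.

### 4.1 An identity forced by orthogonality

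Let $F=b'/b\in\Gamma$ be nonconstant, where $b\in R_\mu$, $b'\in R_{\mu+\nu}$ and $\Phi(b)=\Phi(b')$. Put $\kappa=m\lambda$, with $\lambda$ regular dominant and $m$ large.

**(i) Two commuting operators.** For $j=1,2$ let

$$J_j=\{s\in R_{\kappa-j\nu}:\ \Phi(s)\in\Phi(R_\kappa)\}.$$

This space is spanned by basis states, and it contains all multiples of $b^j$ in $R_{\kappa-j\nu}$. If $\Phi(s)=\Phi(s')$ with $s'\in R_\kappa$, then $b'^js-b^js'$ lies in one multiplet and is killed by $\Phi$. Hence $s'=F^js$.

Let $P_j$ be the orthogonal projection onto $J_j$, and define

$$M_j=F^jP_j:R_{\kappa-j\nu}\to R_\kappa .$$

This operator sends the basis states in $J_j$ to multiples of distinct basis states and kills the others. So $M_1M_1^\dagger$ and $M_2M_2^\dagger$ are diagonal in the same orthogonal basis, and they commute. Also $\|M_j\|\le m^C$ for some $C$, by (2.2).

Take any point of $K$ at which $bb'\ne0$, and move it to $e$ by a left translation. Rescaling $b$ and $b'$ only multiplies $M_j$ by constants, so we may assume $b(e)=b'(e)=1$. Then $(M_js)(e)=(P_js)(e)$, which says $M_j^\dagger\delta_\kappa=P_j\delta_{\kappa-j\nu}$. Thus $M_jM_j^\dagger\delta_\kappa=M_j\delta_{\kappa-j\nu}$. A product of commuting Hermitian operators is Hermitian, so

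$$\langle M_1\delta_{\kappa-\nu},\,M_2\delta_{\kappa-2\nu}\rangle\ \text{ is real}.\tag{4.1}$$

**(ii) The limit of large weights.** The polynomial $q_j=1-(1-b^j)^\ell$ on $N^-$ is the restriction of the state

$$\sum_{i=1}^\ell(-1)^{i+1}\binom \ell i\,b^{ij}\,\delta_{\kappa-j\nu-ij\mu}\in J_j .$$

By Section 2.2(i), this state lies within $O(m^{-\ell/2})$ of $\delta_{\kappa-j\nu}$. Fix $\ell\ge2C+6$. Then $M_j\delta_{\kappa-j\nu}$ lies within $O(m^{-3})$ of the state that restricts to $F^jq_j$. This is a fixed polynomial with the same second order jet at $e$ as $F^j$. By (2.1), the number in (4.1) equals

$$1+2\sum_\alpha\frac{|F_\alpha|^2}{p(\alpha)}+2\sum_{\alpha,\beta}\frac{|F_{\alpha\beta}|^2+F_{\alpha\beta}\bar F_\alpha\bar F_\beta}{p(\alpha+\beta)\,p(\beta)}+O(m^{-3}).$$

Take the imaginary part, multiply by $m^2$ and let $m\to\infty$. Undoing the normalization, we obtain on $K$, away from the zeros and poles of $F$,

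$$\operatorname{Im}\big[F\,Q(F)\big]=0,\qquad Q(F)=\sum_{\alpha,\beta>0}\frac{F_{\alpha\beta}\,\bar F_\alpha\bar F_\beta}{(\lambda,\alpha+\beta)(\lambda,\beta)}.\tag{4.2}$$

This holds for all regular dominant $\lambda$, and hence as an identity of rational functions of real $\lambda$.

**(iii) Restriction to subsystems.** Let $\Pi$ be a subspace spanned by roots, and let $Q^\Pi$ be the part of $Q$ with $\alpha,\beta\in\Pi$. Substitute $\lambda_0+\varepsilon\lambda$ for $\lambda$, with $\lambda_0$ generic in $\Pi^\perp$. The coefficient of $\varepsilon^{-2}$ shows that (4.2) also holds with $Q^\Pi$ in place of $Q$.

### 4.2 Zeros and poles

**(i) A single root.** Let $K_\alpha\cong SU(2)$ be the subgroup of a positive root $\alpha$. On a coset $kK_\alpha$ where $F$ is not identically zero or infinite,

$$F(ku)=c\prod_j(u_{21}-\zeta_ju_{11})^{n_j}.$$

Here the $\zeta_j$ are distinct points of the Riemann sphere, the $n_j$ are nonzero integers, and the factor for $\zeta_j=\infty$ is $u_{11}$. We claim that the $\zeta_j$ lie in one antipodal pair.

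Changing $k$ within its coset, assume $\zeta_1=0$. Take $u$ with first column a positive multiple of $(1,t)$. Up to the normalization of $f_\alpha$,

$$\frac{F_\alpha}F=S_1,\qquad \frac{F_{\alpha\alpha}}F=S_1^2-S_2,\qquad S_l=\sum_jn_j\Big(\frac{1+\zeta_j\bar t}{t-\zeta_j}\Big)^l,$$

where the fraction is $-\bar t$ if $\zeta_j=\infty$. For $\Pi=\mathbb R\alpha$, identity (4.2) reads $S_2\bar S_1^2=\bar S_2S_1^2$. Treat $t$ and $\bar t$ as independent and compare the coefficients of $t^{-2}$ at $t=0$:

$$\Big(\sum_{\zeta_j\ne\infty}\frac{n_j}{\bar t-\bar\zeta_j}\Big)^2=n_1\sum_{\zeta_j\ne\infty}\frac{n_j}{(\bar t-\bar\zeta_j)^2}.$$

The double poles give $n_j=n_1$ for every finite $\zeta_j$. If there are $d$ of these, the limit $\bar t\to\infty$ gives $d^2=d$. So only $0$ and $\infty$ can occur, as claimed.

Now write $F$ in lowest terms, and let $h(g)=\langle gv_\sigma,\xi\rangle$ be the product of its distinct prime factors. Let $\mathcal Z\subset K$ be the zero set of $h$. Kleiman's theorem [9] says that a general $G$-translate of a curve in $K/T$ meets a reduced hypersurface transversally at smooth points. As $K$ is Zariski dense in $G$, the function $h$ has $(\sigma,\alpha^\vee)$ simple zeros on the sphere of a general coset $kK_\alpha$. Each is a zero or a pole of $F$. Therefore

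$$(\sigma,\alpha^\vee)\le2\quad\text{for all positive roots }\alpha.\tag{4.3}$$

If equality holds, the two zeros are antipodal. Then $|h(ks_\alpha)|=|h(k)|$ for general $k$, where $s_\alpha\in K_\alpha$ represents the reflection. By continuity $\mathcal Zs_\alpha=\mathcal Z$.

**(ii) Symmetries of the zero set.** Let $E$ be the span of the fundamental weights occurring in $\sigma$. Equivalently, $E$ is the orthogonal complement of the roots orthogonal to $\sigma$. For a Weyl group element $\tau$ we claim

$$\mathcal Z\tau\subset\mathcal Z\ \Longrightarrow\ \tau\sigma\in E.\tag{4.4}$$

Since $\tau$ has finite order, $\mathcal Z\tau=\mathcal Z$. So $\mathcal Z$ is also the zero set of $\langle k\tau v_\sigma,\xi\rangle$. If a root $\gamma$ is orthogonal to $\tau\sigma$, then $K_\gamma$ fixes $\tau v_\sigma$, and $\mathcal ZK_\gamma=\mathcal Z$. Were $\gamma$ not orthogonal to $\sigma$, every coset of $K_\gamma$ would meet $\mathcal Z$, forcing $h=0$. Thus the roots orthogonal to $\tau\sigma$ are orthogonal to $\sigma$. The two sets of roots have equal size, so they coincide, and (4.4) follows. In particular,

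$$(\sigma,\alpha^\vee)=2\ \Longrightarrow\ \alpha\in E.\tag{4.5}$$

**(iii) Reality.** Suppose that $\mathcal Z\tau=\mathcal Z$, that $\tau\sigma=-\sigma$, and that $V_\sigma$ is the complexification of a real representation. Then $\overline{h(k\tau)}$ is a nonzero multiple of the state $\langle kv_\sigma,\bar\xi\rangle$. This state vanishes on $\mathcal Z$ and has the same weight as $h$. Since $h$ has no repeated factor, it is a multiple of $h$. So $\xi$ is a multiple of a real vector.

### 4.3 Tests in rank two

Suppose here that $h$ is prime, so that $F=ch^a$ with $a\ne0$. Then

$$\frac{F_\alpha}F=a\frac{h_\alpha}h,\qquad\frac{F_{\alpha\beta}}F=a\frac{h_{\alpha\beta}}h+a(a-1)\frac{h_\alpha h_\beta}{h^2}.$$

The last term contributes only real numbers to (4.2), so $\operatorname{Im}[h\,Q^\Pi(h)]=0$.

Let $\mathcal Z^\circ\subset\mathcal Z$ lie over the smooth part of the irreducible hypersurface $h=0$. It is a connected real analytic manifold, dense in $\mathcal Z$. Near each of its points $h$ takes every phase. Hence

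$$Q^\Pi(h)=0\quad\text{on }\mathcal Z,\text{ identically in }\lambda.\tag{4.6}$$

**(i) Type $A_1\times A_1$.** Let the positive roots in $\Pi$ be just two orthogonal roots $\alpha,\beta$, with $(\sigma,\alpha^\vee)=(\sigma,\beta^\vee)=1$. Then (4.6) says $h_{\alpha\beta}\bar h_\alpha\bar h_\beta=0$, so one of the three factors vanishes on all of $\mathcal Z^\circ$. The functions $h_\alpha,h_\beta,h_{\alpha\beta}$ are nonzero multiples of $h(k\tau)$ for $\tau=s_\alpha,s_\beta,s_\alpha s_\beta$. One of these $\tau$ therefore preserves $\mathcal Z$. By (4.4), the corresponding vector $\alpha$, $\beta$ or $\alpha+\beta$ lies in $E$.

**(ii) Type $C_2$.** Let the positive roots in $\Pi$ be $\alpha=\epsilon_1-\epsilon_2$, $\beta=\epsilon_1+\epsilon_2$, $2\epsilon_1$ and $2\epsilon_2$. Then $\sigma$ cannot project to $\epsilon_1$.

If it did, $v_\sigma$ would generate the defining module $\mathbb C^4$ of the subgroup $Sp(2)$. In this module $f_\alpha f_\beta v_\sigma=-f_\beta f_\alpha v_\sigma\neq0$, and

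$$Q^\Pi(h)=\frac{h_{\alpha\beta}\bar h_\alpha\bar h_\beta}{(\lambda,\alpha+\beta)}\Big(\frac1{(\lambda,\beta)}-\frac1{(\lambda,\alpha)}\Big).$$

The numbers $h,h_\alpha,h_\beta,h_{\alpha\beta}$ are the four coordinates of a linear form on $\mathbb C^4$. Since $Sp(2)$ is transitive on the unit sphere, there is a $k$ at which only the first vanishes. This contradicts (4.6).

### 4.4 Proof of Theorem 1

Applied to the highest coroot, (4.3) leaves $\sigma=2\omega_i$, $\omega_i+\omega_j$ or $\omega_i$. The first is impossible, because (4.5) would make $\alpha_i$ proportional to $\omega_i$.

**(i) The case $\sigma=\omega_i+\omega_j$, $i\neq j$.** Both weights are minuscule by (4.3), so $K$ has type $A$, $D$ or $E_6$. By (4.5) the highest root $\theta$ lies in $E$. In types $D_r$ ($r\geq4$) and $E_6$ it is a non-minuscule fundamental weight. Hence $K=SU(n)$ and $\sigma=\theta=\omega_1+\omega_{n-1}$. By Section 4.2(iii) with $\tau=s_\theta$, we may take

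$$h(k)=(k^{-1}Yk)_{n1},\qquad Y\text{ Hermitian and traceless}.$$

If $Y$ has an eigenvalue of multiplicity $n-1$, then $h$ is a multiple of a left translate of $zw$, and $F$ has the required form. Suppose it has none. Then $h$ is prime, since a factorization would express $Y$ as a scalar plus a matrix of rank one.

For $n\ge4$, apply Section 4.3(i) to $\alpha_1$ and $\alpha_{n-1}$. Vectors in $E$ have equal second and $(n-1)$st coordinates. None of $\alpha_1$, $\alpha_{n-1}$, $\alpha_1+\alpha_{n-1}$ does, which is a contradiction.

For $n=3$, the matrix $Y$ has simple spectrum. Choose a cyclic unit vector $u$ with $\langle Yu,u\rangle\ne0$, and orthonormalize $u,Yu,Y^2u$. This gives $k\in\mathcal Z$ with

$$k^{-1}Yk=\begin{pmatrix}d_1&y&0\\ y&d_2&y'\\ 0&y'&d_3\end{pmatrix},\qquad y,y'>0,\quad d_1\ne0 .$$

Take $v_\sigma=E_{13}$ and $f_1=E_{21}$, $f_2=E_{32}$, $f_3=E_{31}$. Then

$$h_1=y',\qquad h_2=-y,\qquad h_3=d_3-d_1,\qquad h_{11}=h_{22}=h_{33}=0,$$
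$$h_{21}=d_3-d_2,\qquad h_{12}=d_1-d_2,\qquad h_{13}=h_{31}=-y,\qquad h_{23}=h_{32}=-y'.$$

Using $d_1+d_2+d_3=0$ we find

$$Q(h)=-\frac{3yy'}{(\lambda,\theta)}\Big(\frac{d_3}{(\lambda,\alpha_1)}+\frac{d_1}{(\lambda,\alpha_2)}\Big),$$

contrary to (4.6).

In all remaining cases $\sigma=\omega_i$, so $h$ is prime and $E=\mathbb R\sigma$. We use the fact that every simple root occurs in a fundamental weight with positive coefficient.

**(ii) Simply laced diagrams.** If $i$ is an end of a diagram of type $A$, then $h$ is a multiple of a left translate of $z$ or $w$.

Otherwise $i$ is the vector node of a subdiagram $D_r$ with $r\ge3$, where $D_3=A_3$. If $i$ has two or more neighbours, take $i$ and two of them. If not, take the path from $i$ to the branch node, together with the other two neighbours of that node.

Apply Section 4.3(i) to the roots $\alpha,\beta=\epsilon_1\mp\epsilon_2$ of this subdiagram. Neither is proportional to $\sigma$, so $\alpha+\beta=2\sigma$. The subdiagram is therefore the whole diagram, and $V_\sigma$ is a vector representation of $Spin(2r)$. Section 4.2(iii) with $\tau=s_\alpha s_\beta$ shows that $h$ is a multiple of a translate of $x$.

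**(iii) Diagrams with a double bond.** Follow the diagram from $i$ to the first node of the other length. If $\alpha_i$ is short, this path is a subdiagram $C_r$ with first node $i$. Section 4.3(ii) excludes it.

If $\alpha_i$ is long, the path is a subdiagram $B_r$ with first node $i$. Its short root $\epsilon_1$ has $(\sigma,\epsilon_1^\vee)=2$, so $\sigma=\epsilon_1$ by (4.5). Thus $K=Spin(2r+1)$. Section 4.2(iii) with $\tau=s_\sigma$ again gives a translate of $x$.

**(iv) The group $G_2$.** Let $\alpha_1$ be short. The weight $\omega_2$ violates (4.3). The weight $\sigma=\omega_1=2\alpha_1+\alpha_2$ is a root, so Section 4.2(iii) lets us take $\xi\in\mathbb R^7$.

Since $G_2$ is transitive on $S^6$, we can choose $k$ so that $k^{-1}\xi$ has zero components at the weights $\pm\sigma$ and nonzero components at the other five weights. Then $k\in\mathcal Z$, and $h_\gamma(k)\ne0$ for every positive root $\gamma\ne\alpha_2$.

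A term of $Q(h)$ can be nonzero only if $\alpha$, $\beta$ and $\alpha+\beta$ are all among these five roots. So $\alpha$ and $\beta$ are two distinct members of $\{\alpha_1,\alpha_1+\alpha_2,2\alpha_1+\alpha_2\}$. Only the pair $\{\alpha,\beta\}=\{\alpha_1,2\alpha_1+\alpha_2\}$ gives a pole along $(\lambda,3\alpha_1+\alpha_2)=0$. Its residue is

$$\bar h_\alpha\bar h_\beta\,(h_{\alpha\beta}-h_{\beta\alpha})/(\lambda,\beta).$$

The difference $h_{\alpha\beta}-h_{\beta\alpha}$ is a nonzero multiple of $h_{\alpha+\beta}$. The residue is thus nonzero, contrary to (4.6).

Every nonconstant $F\in\Gamma$ is therefore of the form $cz^aw^b$ or $cx^a$, for a suitable identification of $K$. Since $\Gamma$ is finitely generated, a general product of powers of its generators contains every prime that occurs in $\Gamma$. The identification suited to this product serves for all of $\Gamma$. With Section 3.1, this proves Theorem 1. ∎

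### 4.5 Proof of Theorem 2

The algebra $\mathcal A=R(H)$ has no zero divisors. Hence $\ker\Phi=I_\Gamma$, and $\Phi(s)^l=\Phi(s')^l$ implies that $\Phi(s)$ and $\Phi(s')$ are proportional. So the exponents of $\Gamma$ form a saturated lattice. If $\Phi(z^aw^b)$ is constant with $a,b>0$, then $\Phi(z)$ and $\Phi(w)$ are units, and so are constant themselves.

Automorphisms of $R$ rescale $z$, $w$ and $x$, and exchange $z$ with $w$. Up to these, the kernel is one of

$$(x-1),\qquad(z-1,\,w-1),\qquad(z^a-w^b)\ \text{ with }a,b>0\text{ coprime},\qquad(z-1).$$

**(i) The first two kernels.** Grade $R$ by the sum of the Dynkin labels other than that of $x$, respectively those of $z$ and $w$. This nonnegative grading passes to $\mathcal A$. So $\operatorname{Spec}\mathcal A$ deformation retracts onto the spectrum of the degree zero part.

That spectrum is the affine quadric $\sum_{a=1}^{n-1}x_a^2=-1$, respectively $\sum_{a=1}^{n-1}z_aw_a=-1$. It has the homotopy type of a sphere, whereas $X_H$ is contractible. Both kernels are excluded.

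**(ii) The third kernel.** A one-parameter subgroup of the complexified torus contracts $\operatorname{Spec}\mathcal A$ to the origin of $X_K$. By semicontinuity, the tangent space is largest there. By Section 2.3(i), the tangent cone at the origin is $X_H$.

This cone is cut out of $X_K$ by the lowest degree part of $z^a-w^b$. It is reduced, so that part is $z$, $-w$ or $z-w$. Hence $P_H=(1-q)P_K$ has odd degree, contrary to (2.3).

**(iii) The last kernel.** Now $\Phi$ is the map (3.1), and the same tangent cone argument gives

$$P_H=P_{SU(n-1)}/(1-q)^{n-1}.$$

By (2.3), $n=2r+1$ is odd. This proves the first two assertions.

Suppose finally that $r\ge2$ and that the image basis consists of states of $H$. Since $\Phi(z)=1$, the state $z$ is a multiple of a basis state. The other basis states of its multiplet span $z^\perp$. After a rotation by $SU(2r)$, their images are the $Z_a$.

The $Z_a$ are nonconstant states of $H$, and the spaces (3.2) with $j\ge2$ are spanned by such states. All of them vanish at the vertex of $X_H$. The vertex is therefore the point where $Z$ and all $\eta^{(j)}$, $j\geq1$, vanish. Let $\mathfrak m$ be its maximal ideal.

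By Section 2.3(i), the $Z$ directions at the vertex form $D_H$, which is a sum of $r$ doublets. Let the circle group act on $R(H)$ according to the degree in one of these doublets. On $\mathfrak m/\mathfrak m^2$ it fixes the components $\eta_a$ of $\eta^{(1)}$. It moves some $Z_a$ by a nontrivial character and fixes some $Z_b$.

The circle also preserves $\Phi(R_{\omega_2})\cap\mathfrak m^2$, which is the span of the components of $Z\wedge\eta^{(1)}$. Acting on $Z_a\eta_b-Z_b\eta_a$, it would put $Z_a\eta_b$ in this span modulo $\mathfrak m^3$. That is false, because the products $Z_c\eta_d$ are linearly independent modulo $\mathfrak m^3$. ∎

## 5. Discussion

The relationship of [1] is the first member of exactly one series of correspondences from the model space of a simple group of rank at least two to another model space. It is the only member whose image basis can be adapted to the multiplets of the second group. The constructions in Section 3 are direct consequences of [2,3]. The new results are the converses, which recover the unitary and orthogonal series of Krämer's list without assuming a subgroup.

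Theorem 1 also limits the possible generating functions. The one used in [1] contains a factor $\exp(uz_3)$, so its orthogonal basis is stable, up to scalars, under multiplication by $z_3$. Suppose an orthogonal basis of states is stable under multiplication by some nonconstant state $f$. The argument of Section 3.2 makes $R\to R/(f-1)$ a correspondence. Hence $f$ is a monomial in $z$ and $w$, or a power of $x$. No generating function with such a factor exists for $Sp(n)$ with $n\ge3$, or for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$.

The existence question for non-simple groups follows at once. Section 4.1 does not use simplicity, and (4.2) restricts to the cosets of each simple factor. Since $F$ is nonconstant along some factor, a compact simply connected group admits a correspondence exactly when one of its factors is some $SU(n)$, $n\ge2$, or $Spin(n)$, $n\geq5$. For $SU(2)$ one sets either of its two variables equal to $1$.

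The classification concerns substitutions and orthogonal bases. It places no restriction on maps that do not respect multiplication, or on non-orthogonal bases.

## Appendix: Examples

**$SU(3)\to SU(2)\times SU(2)$.** Call the first column of $g$ $(z_3,z_1,z_2)$, and the last row of $g^{-1}$ $(w_3,w_1,w_2)$. Then (3.1) is the substitution of [1]:

| state | $z_1$ | $z_2$ | $z_3$ | $w_1$ | $w_2$ | $w_3$ |
|---|---|---|---|---|---|---|
| image | $Z_1$ | $Z_2$ | $1$ | $-\eta_2$ | $\eta_1$ | $Z_1\eta_2-Z_2\eta_1$ |

**$SU(5)\to SU(4)\times SU(2)\times SU(2)$.** Take the doublets $(Z_1,Z_2)$ and $(Z_3,Z_4)$. The fundamental multiplets are mapped as follows.

| multiplet | dimension | images of the basis states |
|---|---|---|
| $R_{\omega_1}$ | $1+4$ | $1,\ Z$ |
| $R_{\omega_2}$ | $4+6$ | $\eta^{(1)},\ Z\wedge\eta^{(1)}$ |
| $R_{\omega_3}$ | $6+4$ | $\eta^{(2)},\ Z\wedge\eta^{(2)}$ |
| $R_{\omega_4}$ | $4+1$ | $\eta^{(3)},\ Z\wedge\eta^{(3)}$ |

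The images are orthogonal. The element $Z_1\eta_3-Z_3\eta_1$ has components in two multiplets of the target, in agreement with Theorem 2.
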